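\documentclass[runningheads,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\PSV}{\mathsf{PSV}}
\newcommand{\NSV}{\mathsf{NSV}}
\newcommand{\Prv}{\mathsf{P}}
\newcommand{\Nxt}{\mathsf{N}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\la}{\leftarrow}
\newcommand{\kw}[1]{\textbf{#1}}

\begin{document}
\title{Linear Time Lempel-Ziv Factorization by Unlinking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  K\"arkk\"ainen, Kempa and Puglisi showed that the LZ77 factorization
  of a string of length $n$ can be computed in linear time and
  $2n\log n+\Oh(\log n)$ bits of working space. We give a simpler
  proof: turn the suffix array into a doubly linked list, delete the
  positions $n,n-1,\ldots,1$, and parse with the pointers that are left
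  behind. There is no stack, and no values have to be reconstructed
  during parsing. Since a deletion reads only the deleted node, the
  same procedure can be run on one block of positions at a time. This
  lowers the space to $(1+\epsilon)n\log n+\Oh(\log n)$ bits, with
  $\Oh(n/\epsilon)$ time and a read-only suffix array.
\end{abstract}

\section{Introduction}

The LZ77 factorization~\cite{zl1977} cuts a string greedily into
phrases, each of which is a new symbol or a copy of an earlier
substring. It underlies file compressors, compressed indexes and
algorithms for finding repetitions. The usual linear time methods for
computing it keep a few integer arrays as long as the string, and the
number of these arrays decides how large an input fits in memory.

K\"arkk\"ainen, Kempa and Puglisi~\cite{kkp2013} brought that number
from three down to two, the suffix array included. That is, they
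achieved $\Oh(n)$ time with $2n\log n+\Oh(\log n)$ bits of working
space,\footnote{As in~\cite{kkp2013}, the suffix array is counted, while
the read-only input string and the output are not. We write $\log n$
for the number of bits that hold an integer in $[0..n]$.}
independently of the alphabet size. The purpose of this paper is to
show that their theorem needs little more than deletion from a linked
list.

\paragraph{Related work.}
Crochemore and Ilie~\cite{ci2008} observed that only two candidates
need to be tried as the source of a phrase, its previous and next
smaller values (PSV and NSV) in the suffix array. Storing both next to
the suffix array takes three arrays. The proof in~\cite{kkp2013} gets
by with two in three steps. First, the NSV values are computed with a
stack, which calls for a stack invariant and an amortized time bound.
Second, since the stack can hold $n$ items, it is either placed in the
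scanned part of the suffix array or simulated by pointers. Third, the
PSV values are recovered during parsing by insertions into a singly
linked list, which shares its array with the NSV values not yet used.

Goto and Bannai~\cite{gb2014} give another two-array algorithm, which
simulates the stack in place and keeps the third step. By also
simulating induced suffix sorting they reach
$n\log n+\Oh(\sigma\log n)$ bits for an alphabet of size $\sigma$. The
question whether $(1+\epsilon)n\log n$ bits allow linear time on all
integer alphabets was raised in~\cite{kkp2013} and answered by Fischer,
I and K\"oppl~\cite{fik2015} (see also~\cite{fiks2018}). They use a
succinct suffix tree and $(1+\epsilon)n\log n+\Oh(n)$ bits, a space
that also accommodates their output.

The list technique we use is old. Crochemore et al.~\cite{ciikrw2009}
compute longest previous factors by deleting suffixes from a doubly
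linked list in decreasing order of position. Their list is indexed by
lexicographic rank and is accompanied by the inverse suffix array and
the LCP array. The lists that arise are also the ones
that~\cite{kkp2013} builds, in the opposite order, by insertion. That a
deleted node remembers its neighbours is the principle of dancing
links~\cite{k2000}. Overwriting the suffix array appears
in~\cite{cps2008,kkp2013}, and parsing block by block appears
in~\cite{kkp2013b}, where each block is handled by matching statistics.

\paragraph{Our contribution.}
We add two observations. The first is that a list indexed by text
position makes the suffix array redundant, and that deletion turns its
two pointer arrays into the PSV and NSV arrays in place. Thus there is
room for both, and all three steps above disappear. This proves the
theorem of~\cite{kkp2013} with a single loop invariant
(Section~\ref{sec-two}). Like the original, the algorithm accesses the
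string only by comparing symbols and reads the suffix array once, from
left to right.

The second observation is that we may simply omit the pointers of all
nodes outside the block of positions being parsed
(Section~\ref{sec-eps}). With two blocks, this gives the same bounds
without modifying the suffix array, and $n\log n+\Oh(\log n)$ bits if
that array is streamed from disk. (In this setting we read the stream
twice, whereas~\cite{kkp2013} reads it once.) With more blocks, it gives
the stronger $(1+\epsilon)n\log n$ bound without any succinct data
structure.

\section{Preliminaries}
\label{sec-prelim}

\paragraph{Strings.}
The input is a string $\X[1..n]$ over an ordered alphabet. \emph{Suffix
$i$} means $\X[i..n]$, and $\lcp(i,j)$ is the length of the longest
common prefix of suffixes $i$ and $j$. Position $0$ is a dummy, with
$\lcp(i,0)=0$.

\paragraph{Suffix Arrays.}
The suffix array $\SA[1..n]$ lists the positions $1,\ldots,n$ in
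increasing lexicographic order of their suffixes. As in~\cite{kkp2013},
the algorithms receive $\X$ and $\SA$. If only $\X$ is given and its
symbols are integers in $[1..\Oh(n)]$, then $\SA$ can be built in
$\Oh(n)$ time and $\Oh(\log n)$ further bits without modifying
$\X$~\cite[Theorem~2]{llh2016}, so our bounds on time and total working
space cover its construction too.

\paragraph{LZ77.}
Let $\ell_i=\max_{0\le j<i}\lcp(i,j)$. The \emph{phrase} at position $i$
consists of the $\max(\ell_i,1)$ symbols starting there. It is encoded
as $(\X[i],0)$ if $\ell_i=0$, and otherwise as $(p,\ell_i)$ for any
$p<i$ with $\lcp(i,p)=\ell_i$. The LZ77 factorization starts with the
phrase at position $1$, and each further phrase starts right after the
previous one, until $\X$ is exhausted.

\paragraph{NSV/PSV.}
For $t\in[0..n]$, let $L_t$ be the \emph{cyclic} sequence obtained from
\[
  0,\ \SA[1],\ \SA[2],\ \ldots,\ \SA[n]
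\]
by striking out the entries greater than $t$. For $t\ge1$, define
$\PSV[t]$ and $\NSV[t]$ to be the predecessor and the successor of $t$
in $L_t$. Both are smaller than $t$. The observation of~\cite{ci2008} is
that
\begin{equation}
  \ell_i=\max\{\lcp(i,\PSV[i]),\ \lcp(i,\NSV[i])\}. \label{eq-two}
\end{equation}
To see this, let $1\le j<i$. If suffix $j$ is lexicographically smaller
than suffix $i$, then suffix $\PSV[i]$ equals suffix $j$ or lies between
the two. It therefore begins with their common prefix, so
$\lcp(i,\PSV[i])\ge\lcp(i,j)$. If suffix $j$ is larger, the same holds
for $\NSV[i]$.

\paragraph{Lazy LZ Factorization.}
Following~\cite{gb2013,kp2013}, we evaluate~(\ref{eq-two}) only where a
phrase starts. The procedure $\texttt{Phrase}(i,u,v)$, called with
$u=\PSV[i]$ and $v=\NSV[i]$, finds $\lcp(i,u)$ and $\lcp(i,v)$ by
comparing symbols one by one. It outputs the phrase at $i$, using the
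better of $u$ and $v$ as $p$, and returns $i+\max(\ell_i,1)$. A call
makes at most $2(\ell_i+1)$ comparisons, and the phrase lengths sum to
$n$. Hence all calls together take $\Oh(n)$ time and $\Oh(\log n)$ bits.

\section{$2n\log n$-Bit Algorithm}
\label{sec-two}

We store $L_n$ as a doubly linked list in two arrays $\Prv[0..n]$ and
$\Nxt[0..n]$, where $\Prv[x]$ is the predecessor of $x$ and $\Nxt[x]$ is
its successor. One scan of $\SA$ fills $\Prv$. After that $\SA$ is not
needed, so $\Nxt$, the inverse permutation of $\Prv$, is written over
it. Then we delete $n,n-1,\ldots,1$ from the list in the usual way, by
linking the two neighbours of each to one another:
\[
  \texttt{Link}(u,v):\qquad \Nxt[u]\la v;\quad \Prv[v]\la u .
\]
Figure~\ref{fig-unlink} shows the whole algorithm.

\begin{figure}[ht]
\begin{tabbing}
00: \=\hspace{9.5cm}\=\kill
\kw{Algorithm} \texttt{Unlink}\\
1:\>$u\la 0$;\ \ $i\la 1$\\
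2:\>\kw{for} $v\la \SA[1],\ldots,\SA[n],0$ \kw{do}
     \{$\Prv[v]\la u$;\ $u\la v$\}\\
3:\>\kw{for} $v\la 0$ \kw{to} $n$ \kw{do} $\Nxt[\Prv[v]]\la v$
     \>// $\Nxt$ overwrites $\SA$\\
4:\>\kw{for} $t\la n$ \kw{downto} $1$ \kw{do}
     $\texttt{Link}(\Prv[t],\Nxt[t])$ \>// delete $t$\\
5:\>\kw{while} $i\le n$ \kw{do}
     $i\la\texttt{Phrase}(i,\Prv[i],\Nxt[i])$
\end{tabbing}
\caption{Parsing with the two arrays of a doubly linked list.}
\label{fig-unlink}
\end{figure}

The invariant of line~4 is:
\begin{quote}
  \emph{Just before $t$ is deleted, $\Prv[0..t]$ and $\Nxt[0..t]$
  represent $L_t$.}
\end{quote}
Lines~2--3 establish it for $t=n$, and each step preserves it because
$L_{t-1}$ is $L_t$ without $t$. In particular, when $t$ is about to be
deleted we have $\Prv[t]=\PSV[t]$ and $\Nxt[t]=\NSV[t]$, by definition.
These two cells never change again, since this deletion and all later
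ones write only at indices smaller than $t$. So line~5 calls
\texttt{Phrase} with the correct arguments. Lines~2--4 do constant work
per position, and the only arrays are $\Prv$ and $\Nxt$. This completes
the proof of the main result of~\cite{kkp2013}.

\begin{theorem}
\label{thm-two}
  Given a string of length $n$ over any ordered alphabet and its suffix
  array, the LZ77 factorization can be computed in $\Oh(n)$ worst-case
  time and $2n\log n+\Oh(\log n)$ bits of working space, the suffix
  array included, with one sequential pass over the suffix array.
\end{theorem}

For example, $\X=abaabab$ has $L_7=(0,3,6,1,4,7,2,5)$. Line~4 leaves
$\Prv[1..7]=(0,1,0,1,2,3,4)$ and $\Nxt[1..7]=(0,0,1,2,0,1,2)$, and
line~5 outputs $(a,0)$, $(b,0)$, $(1,1)$, $(1,3)$, $(2,1)$.

\section{$(1+\epsilon)n\log n$-Bit Algorithm}
\label{sec-eps}

Suppose that we only want the phrases starting in a block $[a..b]$ of
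positions. We can build $L_b$ directly, by scanning $\SA$ and linking
consecutive entries among those that are at most $b$. Then we delete
$b,b-1,\ldots,a$. By the invariant above, this leaves $\Prv[t]=\PSV[t]$
and $\Nxt[t]=\NSV[t]$ for all $t\in[a..b]$.

Now note which cells of $\Prv$ and $\Nxt$ are ever read. Building the
list reads none. Deleting $t$, or computing the phrase at $t$, reads
only $\Prv[t]$ and $\Nxt[t]$. Thus \emph{no cell with an index below $a$
is read}, and the output stays the same if we skip the writes to such
cells:
\[
  \texttt{Link}_a(u,v):\qquad
  \kw{if}\ u\ge a\ \kw{then}\ \Nxt[u]\la v;\quad
  \kw{if}\ v\ge a\ \kw{then}\ \Prv[v]\la u .
\]
Only $\Prv[a..b]$ and $\Nxt[a..b]$ then have to exist. The algorithm in
Fig.~\ref{fig-block} does this for successive blocks of at most $m$
positions. A phrase that runs past $b$ needs no special treatment,
because \texttt{Phrase} has access to all of $\X$.

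\begin{figure}[ht]
\begin{tabbing}
00: \=\qquad\=\qquad\=\kill
\kw{Algorithm} \texttt{Block-Unlink}$(m)$\\
1:\>$i\la 1$\\
2:\>\kw{while} $i\le n$ \kw{do}\\
3:\>\>$a\la i$;\ \ $b\la\min(a+m-1,\,n)$;\ \ $u\la 0$\\
4:\>\>\kw{for} $v\la \SA[1],\ldots,\SA[n],0$ \kw{do}\\
5:\>\>\>\kw{if} $v\le b$ \kw{then}
        \{$\texttt{Link}_a(u,v)$;\ $u\la v$\}\\
6:\>\>\kw{for} $t\la b$ \kw{downto} $a$ \kw{do}
        $\texttt{Link}_a(\Prv[t],\Nxt[t])$\\
7:\>\>\kw{while} $i\le b$ \kw{do}
        $i\la\texttt{Phrase}(i,\Prv[i],\Nxt[i])$
\end{tabbing}
\caption{Parsing with a read-only suffix array. The arrays $\Prv$ and
  $\Nxt$ have $m$ cells each and are reused for every block, with index
  $x$ stored at offset $x-a$.}
\label{fig-block}
\end{figure}

Every block but the last advances $i$ by at least $m$, so there are at
most $\lceil n/m\rceil$ blocks. Lines~3--6 take $\Oh(n)$ time and one
pass over $\SA$ per block, and line~7 takes $\Oh(n)$ time overall.
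Choosing $m=\lceil n/k\rceil$ proves the following.

\begin{theorem}
\label{thm-eps}
  For every integer $k\ge1$, the LZ77 factorization can be computed in
  $\Oh(kn)$ worst-case time with at most $k$ sequential passes over a
  read-only suffix array, using $2\lceil n/k\rceil\log n+\Oh(\log n)$
  bits of working space besides that array.
\end{theorem}

The case $k=2$ gives the time and space bounds of Theorem~\ref{thm-two}
with $\SA$ left intact. For $0<\epsilon\le1$, the case
$k=\lceil2/\epsilon\rceil$ uses $2\lceil n/k\rceil\le\epsilon n+2$
cells. It therefore runs in $\Oh(n/\epsilon)$ time and
$(1+\epsilon)n\log n+\Oh(\log n)$ bits in total. If $\SA$ is streamed
from disk, only $\epsilon n\log n+\Oh(\log n)$ of these bits are in main
memory.

\section{Future Work}

Our aim has been a short proof, and we make no claim about speed in
practice. The deletions write to scattered cells, so the stack-based
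algorithms of~\cite{kkp2013} may well use the cache better. On the other
hand, \texttt{Block-Unlink} confines its writes to $2m$ cells, and an
experimental comparison would be worthwhile.

On the theoretical side, Theorem~\ref{thm-eps} gives linear time only
when the extra space is a constant fraction of the suffix array. We do
not know whether an equally simple algorithm can run in linear time and
$n\log n+\Oh(\log n)$ bits on integer alphabets, which is the bound
that~\cite{gb2014} attains on constant ones.

\end{document}
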